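\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=30mm, bottom=30mm, left=25mm, right=25mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Proj}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Ren}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\Bes}[1]{\dot B^{-1}_{\infty,#1}}
\newcommand{\Cc}{C^\infty_{c,\sigma}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Blow-up from small data]{Blow-up for the Navier--Stokes equations from small initial data beyond Koch--Tataru's space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
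We show that, for $2<q\le\infty$, the Navier--Stokes equations in $\R^3$ have solutions which blow up in finite time from smooth compactly supported data arbitrarily small in $\Bes{q}$, with a smooth compactly supported force arbitrarily small in any given Sobolev norm. The range of $q$ is sharp. The proof transfers the recently constructed forced singularity to small data. For a singularity of Type I in $L^p$, $3<p<\infty$, the force can be removed altogether: if one exists, with any data and any force bounded in $L^p$, then the unforced equations blow up from smooth compactly supported data arbitrarily small in $\Bes{q}$. Finally, an unforced singularity of any type yields an unbounded solution with data arbitrarily small in $L^\infty\cap\Bes{q}$.
\end{abstract}

\section{Introduction}
This paper concerns the Cauchy problem for the Navier--Stokes equations
\begin{equation}\label{NS}
\left\{
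\begin{array}{ll}
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla P=f & \text{in } \R^3\times(0,T),\\
\dv u=0 & \text{in } \R^3\times(0,T),\\
u(0)=a & \text{in } \R^3,
\end{array}
\right.
\end{equation}
with velocity $u$, pressure $P$, force $f$ and initial data $a$. We ask whether smallness of $a$ in the largest scaling invariant spaces prevents a smooth solution of finite energy from blowing up.

\subsection{Scaling invariant spaces.}
A space of initial data is scaling invariant, or critical, if its norm is unchanged by $a\mapsto\lambda a(\lambda\,\cdot)$. The standard examples are
\[
\dot H^{1/2}\subset L^3\subset\dot B^{-1+3/p}_{p,\infty}\subset BMO^{-1}\subset\Bes{\infty},\qquad 3<p<\infty.
\]
Global regularity for small data in the first three spaces is due to Fujita and Kato \cite{FK}, Kato \cite{Kato}, and Cannone \cite{Cannone} and Planchon \cite{Planchon}. The fourth is covered by the following result.

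\begin{Theorem}[Koch and Tataru \cite{KT}]\label{thm:KT}
If $f=0$ and $\|a\|_{BMO^{-1}}$ is sufficiently small, then \eqref{NS} has a global solution which is smooth for $t>0$.
\end{Theorem}

Their fixed point argument tolerates a small force, and for $f=0$ and bounded data it gives $\|u(t)\|_\infty\le2\|a\|_\infty$. It applies in $\Bes{q}$ for $q\le2$, because $\Bes{2}\subset BMO^{-1}$.

Cheskidov and Eguchi \cite{CE} approached the last space of the chain through data of finite energy. For $\|a\|_2=1$, their theorem gives a global smooth solution if $\varepsilon$ is small and
\begin{equation}\label{CE}
\|a\|_{\Bes{\infty}}<\varepsilon,\qquad \|a\|_{BMO^{-1}_{\sqrt\delta}}<\varepsilon,
\end{equation}
where $\log(1/\delta)\sim1/\varepsilon$. The second norm only involves balls of radius at most $\sqrt\delta$. It is natural to ask how small $\delta$ can be, and whether the second condition is needed at all when $a$ is smooth.

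Several forms of ill-posedness are known. Bourgain and Pavlovi\'c \cite{BP} proved norm inflation in $\Bes{\infty}$; see Yoneda \cite{Yoneda} and Wang \cite{Wang} for $\Bes{q}$. Coiculescu and Palasek \cite{CP} and Cheskidov, Dai and Palasek \cite{CDP} proved non-uniqueness of solutions which are smooth for $t>0$ and lie outside the energy class; see also Chen, Liu and Yin \cite{CLY}. Palasek \cite{Palasek} constructed smooth periodic data, bounded in $BMO^{-1}$, whose solutions come close to an arbitrarily large shear flow. He predicted that the data can also be made small in $B^{-1}_{\infty,\infty}$, and that more general solutions can be approached. Norm growth and non-uniqueness leave open whether smooth small data give globally regular solutions.

\subsection{Blow-up.}
In September 2026, OpenAI \cite{OpenAI} constructed a solution of \eqref{NS} which blows up under a smooth compactly supported force. Lei and Ren \cite{LeiRen} gave a simplified proof. A computer-assisted proof of blow-up with $f=0$ has been announced by Alp\"oge and Buckmaster; see the account in \cite{George}. We do not use that announcement.

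We show how to transfer a singularity to data small in $\Bes{q}$, $q>2$. The difficulty is that a singularity may be unstable, so that approximating its initial value does not suffice. We deal with this in three ways. A small force can absorb the error. For Type I singularities, ergodic theory provides a blow-up of finite codimension, which can be reached exactly with no force. For a general singularity, the energy inequality limits the growth of errors, and an exponentially accurate approximation overcomes it.

The high-to-low frequency mechanism comes from \cite{BP}, and its use to produce a prescribed stress comes from \cite{CP,Palasek}. We add a two-point problem in time which matches all low frequencies exactly. Passing from singularities to ancient solutions is classical \cite{KNSS,AB}. In the other direction, it is a familiar device to localize a self-similar profile by means of stability of finite codimension; see, e.g., \cite{CRS}. We need no self-similarity, because we use stable manifolds along typical orbits, as in Ruelle \cite{Ruelle}.

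The results are stated in Section 2, and Section 3 contains the basic estimates. Section 4 constructs the small data. Sections 5, 6 and 7 prove the three blow-up theorems. The two main results quoted from the literature are stated in the Appendix.

\section{Main Results}
Let $\Cc$ be the space of smooth, compactly supported, divergence-free fields on $\R^3$. By a solution we mean the unique mild solution; see Section~\ref{sec:settings}. For $a\in\Cc$ and $f\in C_c^\infty$ it is the classical solution of finite energy. It \emph{blows up} at $T<\infty$ if $\|u(t)\|_\infty$ is unbounded as $t\to T-$.

Our quantitative statements concern data which satisfy, for a large integer $N$,
\begin{equation}\label{small}
\|a\|_{\Bes{q}}\le CN^{\frac1q-\frac12}\quad(2\le q\le\infty),\qquad \|a\|_2+\|a\|_\infty\le5^N.
\end{equation}

\begin{Theorem}\label{thm1}
There is an absolute constant $C_0$ with the following property. For every $2<q\le\infty$, $m\ge3$ and $\eta>0$ there exist $a\in\Cc$ and $f\in C_c^\infty(\R^3\times[0,2))$ with
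\[
\|a\|_{\Bes{q}}<\eta,\qquad \|a\|_{BMO^{-1}}\le C_0,\qquad \|f\|_{H^m(\R^3\times(0,2))}<\eta,
\]
such that the solution of \eqref{NS} blows up at $T=1$.

The two conditions on $a$ may be replaced by \eqref{small}, with $C=C(m,\eta)$ and any sufficiently large $N$.
\end{Theorem}

\begin{Remark}
The range $q>2$ is sharp. The Stokes flow generated by such a force is bounded by $C\eta(1+t)^{-3/4}$, so it is small in the solution space of \cite{KT}. Hence the solution is global if $q\le2$ and $\eta$ is small.
\end{Remark}

Next we remove the force. For $3<p<\infty$ put $\beta=\frac12-\frac3{2p}$. A blow-up at time $T$ is \emph{of Type I in $L^p$} if
\[
\sup_{0<t<T}(T-t)^\beta\|u(t)\|_p<\infty.
\]
This is the scaling invariant rate of Leray \cite{Leray}. It follows, for example, from the bound $|u(x,t)|\le C(|x|+\sqrt{T-t})^{-1}$.

\begin{Theorem}\label{thm2}
Let $3<p<\infty$. The following statements are equivalent.
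\begin{enumerate}
\item[(i)] For some divergence-free $a\in L^p$ and some $f\in L^\infty(0,\infty;L^p)$, the solution has a blow-up of Type I in $L^p$.
\item[(ii)] The unforced equations have a nonzero mild solution $U$ on $\R^3\times(-\infty,0)$ with $\sup_{t<0}(-t)^\beta\|U(t)\|_p<\infty$.
\item[(iii)] There is $C>0$ such that, for every sufficiently large $N$, some $a\in\Cc$ satisfies \eqref{small} and its solution with $f=0$ has a blow-up of Type I in $L^p$ at $T=1$.
\end{enumerate}
\end{Theorem}

No symmetry, self-similarity or stability is assumed in (i) or (ii). After rescaling, the data in (iii) are arbitrarily small in $L^2\cap\Bes{q}$ for any given $q>2$.

\begin{Remark}
The estimate \eqref{small} locates the threshold for $\delta$ in \eqref{CE}. Let $\|a\|_2=1$ and $\delta<1/2$. Split the time integral in the $BMO^{-1}$ norm at $\delta$ and $1/\delta$. On the first part cover by balls of radius $\sqrt\delta$, and on the last part use $\|e^{t\Delta}a\|_\infty\le Ct^{-3/4}$. This gives
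\[
\|a\|_{BMO^{-1}}^2\le C\Big(\|a\|_{BMO^{-1}_{\sqrt\delta}}^2+\|a\|_{\Bes{\infty}}^2\log\frac1\delta+\delta^{1/2}\Big).
\]
By Theorem~\ref{thm:KT}, condition \eqref{CE} with $\delta=e^{-c/\varepsilon^2}$ implies global regularity when $c$ and $\varepsilon$ are small. Conversely, take $N\sim\varepsilon^{-2}$ in \eqref{small} and rescale to unit energy. Then $\|a\|_{BMO^{-1}_{\sqrt\delta}}\le\sqrt\delta\,\|a\|_\infty\le\sqrt\delta\,5^{3N}$. So the blow-up data of Theorems~\ref{thm1} and \ref{thm2} satisfy \eqref{CE} with $\delta=e^{-C/\varepsilon^2}$.
\end{Remark}

For an unforced singularity of any type we obtain blow-up in finite or infinite time.

\begin{Theorem}\label{thm3}
Let $f=0$, and suppose that the solution with some initial data in $H^2$ blows up. Let $2<q\le\infty$ and $\varepsilon>0$.
\begin{enumerate}
\item[(i)] For every $K$ there is $a\in\Cc$ with $\|a\|_{\Bes{q}}<\varepsilon$ whose solution satisfies $\|u(t)\|_\infty>K\|a\|_\infty$ at some time.
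\item[(ii)] There is a continuous divergence-free $a$, vanishing at infinity, with $\|a\|_\infty+\|a\|_{\Bes{q}}<\varepsilon$, whose solution is unbounded on its maximal interval of existence.
\end{enumerate}
\end{Theorem}

Thus an extension of Theorem~\ref{thm:KT} to some $\Bes{q}$, $q>2$, with a bound $\|u(t)\|_\infty\le K\|a\|_\infty$ for $a\in\Cc$, would imply global regularity for all large smooth data. We stress that Theorems~\ref{thm2} and \ref{thm3} transfer singularities. We do not prove that the unforced equations have one.

The construction also confirms, on $\R^3$ and on finite time intervals, the two predictions of \cite{Palasek} mentioned above.

\begin{Theorem}\label{thm4}
Let $U\in C([0,T];H^2)$ be a solution of \eqref{NS}, where $f=0$ or, more generally, $f\in C([0,T];L^2)$ has Fourier support in a fixed ball. For every $2<q\le\infty$ and $\eta>0$ there is $a\in\Cc$ with $\|a\|_{\Bes{q}}<\eta$ and $\|a\|_{BMO^{-1}}\le C_0$ whose solution $u$, with the same force, exists on $[0,T]$ and satisfies
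\begin{equation}\label{close}
\sup_{T/2\le t\le T}\|u(t)-U(t)\|_{L^2\cap L^\infty}<\eta.
\end{equation}
\end{Theorem}

\section{Preliminaries}
\subsection{Notations}
All functions are real valued. The Leray projection is $\Proj$, and a subscript $\sigma$ marks spaces of divergence-free fields. With the Littlewood--Paley blocks $\Delta_j$,
\[
\|g\|_{\Bes{q}}=\big\|2^{-j}\|\Delta_jg\|_\infty\big\|_{\ell^q(\Z)},\qquad
\|g\|_{BMO^{-1}_{\sqrt\delta}}^2=\sup_{x,\;0<t<\delta}\frac1{|B(x,\sqrt t)|}\int_0^t\!\!\int_{B(x,\sqrt t)}|e^{s\Delta}g|^2\,dy\,ds,
\]
and $BMO^{-1}$ corresponds to $\delta=\infty$. For $\rho\ge0$ let
\[
\|g\|_{\A_\rho}=\|e^{\rho|\xi|}\hat g\|_{L^1}+\|e^{\rho|\xi|}\hat g\|_{L^2},\qquad \A=\A_0.
\]
Young's inequality gives $\|gg'\|_{\A_\rho}\le C\|g\|_{\A_\rho}\|g'\|_{\A_\rho}$, with $C$ independent of $\rho$. We also use
\[
H^2\subset\A\subset L^2\cap L^\infty,\qquad H^1\subset\Bes{2}\subset BMO^{-1},\qquad \|g\|_{\Bes{1}}\le C\big\||\xi|^{-1}\hat g\big\|_{L^1}.
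\]
A function is \emph{band-limited} if it lies in $L^2$ and has compact Fourier support. We write $u\odot v=u\otimes v+v\otimes u$.

\subsection{Settings}\label{sec:settings}
A mild solution satisfies
\begin{equation}\label{mild}
u(t)=u_L(t)-\int_0^te^{(t-s)\Delta}\Proj\dv(u\otimes u)\,ds,\qquad u_L(t)=e^{t\Delta}a+\int_0^te^{(t-s)\Delta}\Proj f\,ds.
\end{equation}
On $(-\infty,0)$ we require this from every starting time. The Oseen kernel estimate gives
\begin{equation}\label{oseen}
\|e^{t\Delta}\Proj\dv G\|_{p}\le Ct^{-\frac12-\frac32(\frac1l-\frac1p)}\|G\|_l,\qquad1\le l\le p\le\infty.
\end{equation}
Let $X$ be one of $L^p$ $(3<p\le\infty)$, $L^2\cap L^\infty$, $H^m$ $(m\ge2)$ and $\A_\rho$. In each case $\|e^{t\Delta}\Proj\dv(u\otimes v)\|_X\le Ct^{-\alpha}\|u\|_X\|v\|_X$ for some $\alpha<1$. The contraction principle and Gronwall's inequality give the following standard facts.

\begin{Lemma}\label{local}
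{\rm(a)} If $a\in X_\sigma$ and $\Proj f\in L^\infty_tX$, there is a unique solution in $L^\infty_tX$ on an interval whose length depends only on these norms.

{\rm(b)} Suppose that a solution is bounded by $K$ in $X$ on $[0,T]$. Then \eqref{mild} remains solvable on $[0,T]$ if $u_L$ is changed by at most $r(K,T)>0$ in $L^\infty(0,T;X)$. The solution is a smooth function of this change, with first two derivatives bounded by $C(K,T)$.

{\rm(c)} In the Lebesgue and Sobolev spaces above, the solution continues in $X$ until it blows up. If $f\in L^\infty_tL^p$, $3<p<\infty$, and blow-up occurs at $T$, then $\|u(t)\|_\infty\ge c(T-t)^{-1/2}$ for $t$ near $T$.
\end{Lemma}

We now define the oscillations. Fix an orthonormal frame $e_1,e_2,e_3$, with coordinates $x_i=x\cdot e_i$, and two functions $A_1,A_2\in L^2$ with Fourier support in $\{|\xi|\le D\}$. For an integer $N\ge1$ and a large number $\mu$, put $\lambda_k=2^k\mu$, let $j_k\in\{1,2\}$ have the parity of $k$, and set
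\begin{equation}\label{waves}
w=\sum_{k=1}^{2N}w_k,\qquad w_k=\frac{2\lambda_k}{\sqrt N}A_{j_k}e_{j_k}\cos(\lambda_kx_3),\qquad \Sigma=\sum_{j=1}^2A_j^2\,e_j\otimes e_j.
\end{equation}
For $\mu\ge10D$, the wave $w_k$ has frequencies comparable to $\lambda_k$. Hence, with an absolute constant $C$,
\begin{equation}\label{wBesov}
\|w\|_{\Bes{q}}\le CN^{\frac1q-\frac12}\max_j\|A_j\|_\infty.
\end{equation}
For a parameter $0<\theta\le1/8$ we use
\[
\tau=\frac1\mu,\qquad\kappa=\theta\mu,\qquad|g|_t=\|g\|_{\A_{\kappa t}}\quad(0\le t\le\tau).
\]
Time-dependent weights of this kind go back to Foias and Temam \cite{FT}.

\subsection{Nonlinear Estimates}
Let $v=\T g$ be the solution of $\partial_tv-\Delta v=-g$ on $[0,\tau]$ whose high frequencies vanish at time $0$ and whose low frequencies vanish at time $\tau$:
\[
\hat v(\xi,t)=
\begin{cases}
-\int_0^te^{-(t-s)|\xi|^2}\hat g(\xi,s)\,ds,&|\xi|>\kappa,\\[1mm]
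\phantom{-}\int_t^\tau e^{(s-t)|\xi|^2}\hat g(\xi,s)\,ds,&|\xi|\le\kappa.
\end{cases}
\]

\begin{Lemma}\label{twopoint}
For $0\le t\le\tau$,
\begin{align}
|\T g(t)|_t&\le\int_0^\tau|g(s)|_s\,ds,\label{T1}\\
|\T\Proj\dv G(t)|_t&\le C\int_0^t(t-s)^{-\frac12}|G(s)|_s\,ds+C\kappa\int_0^\tau|G(s)|_s\,ds.\label{T2}
\end{align}
\end{Lemma}

\begin{proof}
On both ranges of integration,
\[
e^{\kappa t|\xi|}e^{-(t-s)|\xi|^2}=e^{\kappa s|\xi|}\exp\big(-|t-s|\,|\xi|\,\big||\xi|-\kappa\big|\big).
\]
This proves \eqref{T1}, and also \eqref{T2} for the frequencies $|\xi|\le2\kappa$. For $|\xi|>2\kappa$ use $|\xi|e^{-(t-s)|\xi|^2/2}\le C(t-s)^{-1/2}$.
\end{proof}

\begin{Lemma}\label{heat}
Let $W_k=e^{t\Delta}\Proj w_k$ and $W=\sum_kW_k$. If $\mu$ is large in terms of $D$, then
\begin{equation}\label{Wk}
|W_k|_t\le\frac{C\lambda_k}{\sqrt N}e^{-\lambda_k^2t/2},\qquad|W_k-e^{-\lambda_k^2t}w_k|_t\le\frac C{\sqrt N}e^{-\lambda_k^2t/2},
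\end{equation}
\begin{equation}\label{WW}
\int_0^\tau|\dv(W\otimes W)|_t\,dt\le CN.
\end{equation}
Here $C$ depends only on $D$ and $\|A_j\|_\A$.
\end{Lemma}

\begin{proof}
The Fourier support of $w_k$ lies within distance $D$ of $\pm\lambda_ke_3$. On this set the symbol of $\Proj$ changes $e_1$ and $e_2$ by $O(\lambda_k^{-1})$. Moreover $\big||\xi|^2-\lambda_k^2\big|\le3D\lambda_k\le\lambda_k^2/4$ and $\kappa|\xi|\le\lambda_k^2/8$. Therefore
\[
e^{\kappa t|\xi|}\big|e^{-t|\xi|^2}-e^{-t\lambda_k^2}\big|\le3D\lambda_kt\,e^{-5\lambda_k^2t/8}\le C\lambda_k^{-1}e^{-\lambda_k^2t/2},
\]
and \eqref{Wk} follows. Since $w_k\cdot e_3=0$, the component $W_k\cdot e_3$ obeys the second bound in \eqref{Wk}. On $W_l$, the derivatives $\partial_1,\partial_2$ cost a factor $D$, and $\partial_3$ costs $2\lambda_l$. Thus
\[
|(W_k\cdot\nabla)W_l|_t\le CN^{-1}(\lambda_k\lambda_l+\lambda_l^2)e^{-(\lambda_k^2+\lambda_l^2)t/2}.
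\]
The time integral is at most $C/N$. Since $\dv W=0$, summing over $k$ and $l$ gives \eqref{WW}.
\end{proof}

\section{Approximation by solutions with small data}
\subsection{The main step}
\begin{Proposition}\label{step}
Let $U\in C([0,t_*];\A_\rho)$, with $t_*,\rho>0$, be a solution of \eqref{NS} with $U(0)=b$. Let $w,\Sigma$ be as in \eqref{waves}. There are $C,c>0$, depending only on $t_*$, $\rho$, $D$ and the norms of $U$ and $A_j$, with the following property. If $\mu\ge CN^2$, there is a band-limited $r$ with
\begin{equation}\label{r}
\|r\|_{\Bes{1}}\le CN^2/\mu,\qquad\|r\|_\A\le CN^2,
\end{equation}
such that
\[
a=w+b+\Proj\dv\Sigma+r
\]
is divergence-free, and its solution $u$, with the same force, exists on $[0,\tau]$ and satisfies
\begin{equation}\label{exp}
\|u(\tau)-U(\tau)\|_\A\le CNe^{-c\mu/N^2}.
\end{equation}
On families with common bounds, and for fixed $N$ and $\mu$, the field $r$ depends continuously on $(U,A_1,A_2)$ and has Fourier support in a fixed ball.
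\end{Proposition}

\begin{proof}
We seek $u=W+U+v$, where
\begin{equation}\label{fixed}
v=\T\Proj\dv G,\qquad G=W\otimes W+W\odot U+(W+U)\odot v+v\otimes v.
\end{equation}
A solution $v\in C([0,\tau];\A)$ of \eqref{fixed} makes $u$ a mild solution with the same force as $U$.

\emph{Step 1: solving \eqref{fixed}.} Take $\theta\le\rho$ and $\tau\le\min(1,t_*)$. Then $\kappa t\le\rho$, so $|U|_t\le C$ on $[0,\tau]$. By \eqref{Wk},
\[
|W|_t+|U|_t\le Ch(t),\qquad h(t)=1+\frac1{\sqrt N}\sum_{k=1}^{2N}\lambda_ke^{-\lambda_k^2t/2}.
\]
Since the $\lambda_k$ are dyadic, we have, uniformly in $N$ and $\mu$,
\[
\sqrt t\,h(t)\le C,\qquad\int_0^\tau h\,dt\le\frac C\mu,\qquad\int_0^\tau h^2\,dt\le C+\frac CN\sum_{k,l}\frac{\lambda_k\lambda_l}{\lambda_k^2+\lambda_l^2}\le C.
\]
Hence $H(t)=\int_0^tsh(s)^4\,ds\le C$. For $M\ge1$ we use the norm
\[
\|v\|_Y=\sup_{0\le t\le\tau}e^{-MH(t)}|v(t)|_t.
\]
H\"older's inequality gives
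\[
\int_0^t\frac{h\,e^{MH}}{\sqrt{t-s}}\,ds\le\Big(\int_0^tH'e^{4MH}ds\Big)^{\frac14}\Big(\int_0^t(t-s)^{-\frac23}s^{-\frac13}ds\Big)^{\frac34}\le CM^{-\frac14}e^{MH(t)}.
\]
By \eqref{T2}, the part of $\T\Proj\dv G$ which is linear in $v$ has operator norm at most $CM^{-1/4}+C\theta e^{CM}$ on $Y$. We fix $M$ and then take $\theta$ small, so that this norm is at most $1/2$. From now on $M$ is absorbed in the constants.

The part independent of $v$ has norm at most $CN$. This follows from \eqref{T1} and \eqref{WW} for $W\otimes W$, and from \eqref{T2} for $W\odot U$. Finally, \eqref{T2} gives
\[
\|\T\Proj\dv(v\otimes v')\|_Y\le C(\mu^{-1/2}+\theta)\|v\|_Y\|v'\|_Y.
\]
Choose $\theta=\theta_0/N$ with $\theta_0$ small, and $\mu\ge CN^2$ with $C$ large. Then the right side of \eqref{fixed} is a contraction on a ball of radius $CN$ in $Y$. The fixed point is real and divergence-free, and it depends continuously on $(U,A_1,A_2)$.

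\emph{Step 2: the value at time $\tau$.} The field $v(\tau)$ only has frequencies $|\xi|>\kappa$. Therefore
\[
\|v(\tau)\|_\A\le e^{-\kappa^2\tau}|v(\tau)|_\tau\le CNe^{-\theta^2\mu}.
\]
Also $\|W(\tau)\|_\A\le Ce^{-\mu}$ by \eqref{Wk}. This proves \eqref{exp}.

\emph{Step 3: the initial value.} We have $v(0)=\Proj\dv G_0$, where
\[
\hat G_0(\xi)=\mathbf 1_{|\xi|\le\kappa}\int_0^\tau e^{s|\xi|^2}\hat G(\xi,s)\,ds.
\]
Here $e^{s|\xi|^2}\le e^{\kappa s|\xi|}$. So the contribution of $G-W\otimes W$ to $G_0$ is at most $C\int_0^\tau(Nh+N^2)\,ds\le CN^2/\mu$ in $\A$.

The products $W_k\otimes W_l$ with $k\ne l$ have no frequencies below $\kappa$. By \eqref{Wk}, we may replace every $W_k\otimes W_k$ by
\[
e^{-2\lambda_k^2s}w_k\otimes w_k=\frac{2\lambda_k^2}Ne^{-2\lambda_k^2s}A_{j_k}^2\,e_{j_k}\otimes e_{j_k}\,\big(1+\cos(2\lambda_kx_3)\big),
\]
with total error $O(1/\mu)$. The cosine term has no frequencies below $\kappa$. The other term has frequencies $|\xi|\le2D\le\kappa$, and for these
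\[
\int_0^\tau2\lambda_k^2e^{s(|\xi|^2-2\lambda_k^2)}\,ds=1+O(1/\mu).
\]
Each value of $j_k$ occurs $N$ times, so $\|G_0-\Sigma\|_\A\le CN^2/\mu$. Thus $u(0)$ has the stated form, with
\[
r=\Proj\dv(G_0-\Sigma)+\sum_k(\Proj w_k-w_k).
\]
The first term has frequencies at most $\kappa$. The $k$-th term of the sum is $O(N^{-1/2})$ in $\A$ and has frequencies comparable to $\lambda_k$. This gives \eqref{r}.
\end{proof}

\subsection{Families of small data}
One direction of oscillation suffices to produce any velocity field approximately. Below, $B$ is a closed ball in a finite dimensional normed space, possibly a single point.

\begin{Lemma}\label{dense}
Let $B\ni\zeta\mapsto b_\zeta\in H^2_\sigma$ be affine, and let $\eta>0$. There are $D$ and continuous maps $\zeta\mapsto A_{j,\zeta}\in L^2$, $j=1,2$, with Fourier support in $\{|\xi|\le D\}$, such that the corresponding tensors satisfy $\|b_\zeta+\Proj\dv\Sigma_\zeta\|_{H^2}<\eta$ for all $\zeta\in B$.
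\end{Lemma}

\begin{proof}
The divergence-free fields $b$ with $\hat b\in C_c^\infty(\{\xi_1\xi_2\xi_3\ne0\})$ are dense in $H^2_\sigma$. Each of them can be written as
\[
b=\Proj(b-\nabla\partial_3^{-1}b_3)=-\Proj(\partial_1R_1\,e_1+\partial_2R_2\,e_2)
\]
with Schwartz functions $R_j$, which we approximate in $H^3$ by test functions. Applying this to the finitely many coefficients of the family, we may assume that $b_\zeta$ has this form, with $R_{j,\zeta}\in C_c^\infty$ affine in $\zeta$.

Take $K>\sup|R_{j,\zeta}|$, and $\chi\in C_c^\infty$ equal to $1$ on a ball about the origin containing all the supports. Let $\chi_j$ be $\chi$ stretched by a factor $n$ in the direction $e_j$. The functions $A_{j,\zeta}=\chi_j\sqrt{K+R_{j,\zeta}}$ satisfy
\[
A_{j,\zeta}^2=R_{j,\zeta}+K\chi_j^2,\qquad\|\partial_j(\chi_j^2)\|_{H^2}\le Cn^{-1/2}.
\]
For large $n$ they give the required inequality. It survives truncation of $A_{j,\zeta}$ to $|\xi|\le D$ for large $D$, because $H^3$ is an algebra and $B$ is compact.
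\end{proof}

\begin{Proposition}\label{family}
Let $B\ni\zeta\mapsto b_\zeta\in H^2_\sigma$ be affine, let $f$ be as in Theorem~\ref{thm4}, and suppose that the corresponding solutions $U_\zeta$ exist on $[0,T]$. For every $\eta>0$ there is $C$ such that the following holds for all large $N$. There is a map $\zeta\mapsto a_\zeta\in\Cc$, continuous in $H^2$, such that each $a_\zeta$ satisfies \eqref{small}, and its solution $u_\zeta$ exists on $[0,T]$ and satisfies \eqref{close} with $U=U_\zeta$.
\end{Proposition}

\begin{proof}
By Lemmas~\ref{dense} and \ref{local}(b), we may replace $b_\zeta$ by the continuous band-limited family $-\Proj\dv\Sigma_\zeta$. This choice does not depend on $N$. By Lemma~\ref{local}, the new solutions form a continuous family in $C([0,t_*];\A_1)$ for some $t_*>0$.

Apply Proposition~\ref{step} with $\mu=N^3$. The resulting data are $w_\zeta+r_\zeta$. They satisfy the Besov bound in \eqref{small}, by \eqref{wBesov} and \eqref{r}, and their norms in $\A$ are at most $CN^34^N$. The error \eqref{exp} is at most $CNe^{-cN}$. So Lemma~\ref{local}(b), applied on $[\tau,T]$, gives \eqref{close} for large $N$.

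For fixed $N$ these data depend continuously on $\zeta$ in $H^2_\sigma$. Their orthogonal projections onto a suitable finite dimensional subspace of $\Cc$ are uniformly as close to them in $H^2$ as we wish. These projections are the required $a_\zeta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
To obtain an absolute bound in $BMO^{-1}$, we take square roots repeatedly, following Palasek \cite{Palasek}. Assume $\eta<1$. Call a divergence-free field \emph{admissible} if it is band-limited and its solution exists on $[0,T]$ and satisfies \eqref{close}. By Lemma~\ref{local} and \eqref{exp}, Proposition~\ref{step} turns admissible data into admissible data when $\mu$ is large.

Suppose that an admissible $b$ has the form
\begin{equation}\label{form}
b=\Proj\dv R+r,\qquad R=R^{\mathsf T}\in H^2,\quad\|R\|_\infty\le K,\quad\|r\|_{\Bes{2}}<\eta/2.
\end{equation}
By Lemma~\ref{dense}, such a $b$ exists for some $K\ge1$.

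Let $\nu_1,\dots,\nu_6$ be the vectors $(e_i\pm e_l)/\sqrt2$, $i<l$. They form three orthonormal pairs. The tensors $\nu_i\otimes\nu_i$ are a basis of the symmetric matrices, and their sum is $2I$. So the dual functionals satisfy $\ell_i(I)=1/2$.

Approximate $R$ in $H^2$ by a symmetric $\tilde R\in C_c^\infty$, and take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on the support of $\tilde R$. For a large absolute constant $C_1$, the functions $B_i=\chi\,\ell_i(C_1KI-\tilde R)^{1/2}$ are smooth, and
\[
\sum_iB_i^2\,\nu_i\otimes\nu_i=C_1K\chi^2I-\tilde R,\qquad\|B_i\|_\infty\le C\sqrt K.
\]
Note that $\Proj\dv(\chi^2I)=0$. Approximate the $B_i$ in $H^2$ by band-limited functions. Then apply Proposition~\ref{step} three times in succession, once for each orthonormal pair, with any fixed $N$ and with $\mu$ large each time. We obtain an admissible field
\begin{equation}\label{three}
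w^1+w^2+w^3+r',\qquad\|r'\|_{\Bes{2}}<\eta/2,
\end{equation}
where each $w^i$ has the form \eqref{waves}, in its own frame, with amplitudes bounded by $C\sqrt K$. In fact $r'-r$ can be made arbitrarily small in $\Bes{2}$.

If $N=1$, a wave $w$ differs by $O(1/\mu)$ in $\Bes{1}$ from
\[
\Proj\dv\sum_{j=1}^22A_j\sin(\lambda_jx_3)\,e_j\odot e_3.
\]
Thus \eqref{three} again has the form \eqref{form}, with $K$ replaced by $C_2\sqrt K$, where $C_2$ is absolute. After finitely many repetitions, $K\le2C_2^2$.

We perform the step once more, now with $N$ large. By \eqref{wBesov}, the field \eqref{three} has norm less than $\eta$ in $\Bes{q}$, and its norm in $\Bes{2}$ is at most an absolute constant. A close $H^2$ approximation in $\Cc$ completes the proof. \qed

\section{Proof of Theorem \ref{thm1}}
Let $(v,P_v,g)$ be the solution in Theorem~\ref{forced} of the Appendix. For $0<\ell<1$ and $0\le t<1$ put
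\[
U(x,t)=\ell\,v\big(\ell x,1+\ell^2(t-1)\big),
\]
and let $P$ be the rescaled pressure. This solution blows up at $t=1$, and its force is $\ell^3g(\ell x,1+\ell^2(t-1))$. Multiply the force by a fixed function in $C_c^\infty([0,2))$ equal to $1$ on $[0,1]$, and call the result $F$. Then $\|F\|_{H^m}\le C\ell^{3/2}$. Fix $\ell$ so that $\|F\|_{H^m}<\eta/2$.

Let $F'$ be the truncation of $F$ to a large ball of spatial frequencies. By Lemma~\ref{local}(b), the solution with data $U(0)$ and force $F'$ exists on $[0,1/2]$ and is close to $U$. Apply Theorem~\ref{thm4} to it, or Proposition~\ref{family} for the version with \eqref{small}. We obtain $a\in\Cc$ with the required bounds, and a solution $u$ with data $a$ and force $F'$, such that $d=u-U$ is as small as we wish in $L^2\cap L^\infty$ on $[1/4,1/2]$.

By parabolic smoothing, $d$ is bounded in every $H^l(\R^3\times(1/3,1/2))$, independently of these choices. By interpolation, it is as small as we wish in $H^{m+1}$ on this set. The accuracy needed below therefore depends only on $m$ and $\eta$.

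Let $\vartheta(t)$ be smooth, equal to $1$ for $t\le1/3$ and to $0$ for $t\ge2/5$. Set
\[
z=\vartheta d,\qquad\pi=\vartheta\,(-\Delta)^{-1}\partial_i\partial_j(u_iu_j-U_iU_j).
\]
Then $(U+z,P+\pi)$ solves \eqref{NS} with data $a$ and force
\[
F+\vartheta\,\Proj(F'-F)+\vartheta'd+(\vartheta^2-\vartheta)\dv(d\otimes d).
\]
We can arrange that this force has norm less than $\eta$ in $H^m$.

It remains to make the force compactly supported. Both $z$ and $\pi$ belong to every $H^l(\R^3\times(0,1))$. Let $\chi\in C_c^\infty(B(0,2))$ equal $1$ near $\overline{B(0,1)}$, put $\chi_R=\chi(\cdot/R)$, and define
\[
z_R=\chi_Rz-\mathcal B_R(z\cdot\nabla\chi_R),\qquad\pi_R=\chi_R\pi.
\]
Here $\mathcal B_R$ is Bogovskii's right inverse of the divergence on $\{R<|x|<2R\}$; see \cite[Section III.3]{Galdi}. It maps test functions of mean zero to test fields. By scaling, $\|\mathcal B_R\phi\|_2\le CR\|\phi\|_2$ and $\|\nabla^{l+1}\mathcal B_R\phi\|_2\le C_l\|\nabla^l\phi\|_2$.

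Thus $z_R$ is divergence-free and compactly supported, and $(z_R,\pi_R)\to(z,\pi)$ in every $H^l$ as $R\to\infty$. Also $z_R(0)=z(0)$ for large $R$, because $z(0)=a-U(0)$ has compact support. For large $R$, the force $f$ of $(U+z_R,P+\pi_R)$ is smooth and compactly supported, and $\|f\|_{H^m}<\eta$. This solution has data $a$ and equals $U$ for $t\ge1/2$, so it blows up at $T=1$. \qed

\section{Proof of Theorem \ref{thm2}}
Clearly (iii) implies (i). We show that (i) implies (ii), and then that (ii) implies (iii).

\subsection{A compact invariant set}
For $K>0$, let $\K$ be the set of unforced mild solutions $V$ on $(-\infty,0)$ with $(-t)^\beta\|V(t)\|_p\le K$. By \eqref{oseen} and parabolic smoothing, they are uniformly bounded and uniformly H\"older continuous on $\R^3\times J$ for every compact $J\subset(-\infty,0)$. The integral equation passes to locally uniform limits by dominated convergence. So $\K$ is a compact metrizable space under locally uniform convergence. It is invariant under spatial translations and under scaling. In particular,
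\[
(ZV)(x,t)=\tfrac12V\big(\tfrac x2,\tfrac t4\big)
\]
defines a homeomorphism of $\K$.

Assume (i). By Lemma~\ref{local}(c), there are $\ell_n\to0$ and $x_n$ with $\ell_n|u(x_n,T-\ell_n^2)|\ge c/2$. The solutions $\ell_nu(x_n+\ell_nx,T+\ell_n^2t)$ satisfy the bound defining $\K$ for some $K$. Their forces are $O(\ell_n^{3-3/p})$ in $L^\infty_tL^p$. The same compactness argument gives a limit $U\in\K$ with $U(0,-1)\ne0$. This proves (ii).

From now on assume (ii), and fix $K$ with $\K\ne\{0\}$.

\begin{Lemma}\label{Omega}
There are a nonempty compact set $\Omega\subset\K$ and $c>0$ such that $Z\Omega=\Omega$ and $\|V(-1)\|_p\ge c$ for all $V\in\Omega$.
\end{Lemma}

\begin{proof}
Take $0\ne U\in\K$ and a small $\varepsilon_0=\varepsilon_0(p)>0$. Suppose that $\sqrt{-t}\,|U|\le\varepsilon_0$ everywhere. Let the starting time in the integral equation tend to $-\infty$. Then $y=\sup_t(-t)^\beta\|U(t)\|_p$ satisfies
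\[
y\le C\varepsilon_0\,y\,\sup_{t<0}\,(-t)^\beta\int_{-\infty}^t(t-s)^{-\frac12}(-s)^{-\frac12-\beta}\,ds=C_p\varepsilon_0\,y,
\]
which is impossible. After translating and scaling, we may assume that $|U(0,-1)|\ge\varepsilon_0$.

We claim that there is $R_0$ such that, for all $V\in\K$,
\[
|V(0,-1)|\ge\varepsilon_0\quad\Longrightarrow\quad\max_{|x|\le R_0}2|V(x,-4)|\ge\varepsilon_0.
\]
Otherwise compactness gives $V\in\K$ with $|V(0,-1)|\ge\varepsilon_0$ and $\|V(-4)\|_\infty\le\varepsilon_0/2$. The local theory in $L^\infty$ then gives $\|V(-1)\|_\infty\le\varepsilon_0/2+C\varepsilon_0^2<\varepsilon_0$, a contradiction.

Apply the claim repeatedly to translates of $Z^{-n}U$. We find points $x_n$ with $x_0=0$, $|x_{n+1}-x_n|\le2^nR_0$ and $2^n|U(x_n,-4^n)|\ge\varepsilon_0$. Since $|x_n|\le2^nR_0$, every $Z^{-n}U$, $n\ge0$, lies in the closed set
\[
\Big\{V\in\K:\ \max_{|x|\le R_0}|V(x,-1)|\ge\varepsilon_0\Big\}.
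\]
Let $\Omega$ be the set of limit points of this sequence. It is nonempty, compact and invariant. The lower bound in $L^p$ follows from equicontinuity.
\end{proof}

By the Krylov--Bogolyubov theorem, $\Omega$ carries an ergodic $Z$-invariant probability measure. We fix one.

\subsection{The renormalization map}
Let $S(t)$ be the unforced solution map in $L^p_\sigma$, and define
\[
(\Ren b)(x)=\tfrac12\big(S(\tfrac34)b\big)\big(\tfrac x2\big).
\]
Then $\Ren(V(-1))=(ZV)(-1)$ for $V\in\K$. If the iterates of $\Ren$ at $a$ are defined and $u(t)=S(t)a$, then
\begin{equation}\label{iterate}
(\Ren^na)(x)=2^{-n}u(2^{-n}x,1-4^{-n}).
\end{equation}
By Lemma~\ref{local}(b), there is $r_0>0$ such that $\Ren$ is smooth on the ball of radius $r_0$ about every $V(-1)$, $V\in\K$. On these balls its first two derivatives, and the $L^p$ norms of the underlying solutions on $[0,3/4]$, are uniformly bounded. Put
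\[
L_V=D\Ren(V(-1)),\qquad L_V^n=L_{Z^{n-1}V}\cdots L_{ZV}L_V.
\]

\begin{Lemma}\label{compact}
The map $V\mapsto L_V$ is bounded and measurable. Each $L_V$ is the sum of a compact operator and an operator of norm at most $4^{-\beta}<1$.
\end{Lemma}

\begin{proof}
The map $V\mapsto V(-1)$ is weakly continuous into the separable space $L^p_\sigma$, hence Borel measurable. Since $D\Ren$ is continuous, $V\mapsto L_V$ is measurable.

We have $L_Vy_0=\frac12y(\cdot/2,3/4)$, where
\[
y(t)=e^{t\Delta}y_0-\int_0^te^{(t-s)\Delta}\Proj\dv\big(V(s-1)\odot y(s)\big)\,ds.
\]
The first term contributes an operator of norm at most $2^{-1+3/p}=4^{-\beta}$.

For the second term, the boundedness of $V$ gives $\|y(s)\|_p+s^{1/4}\||\nabla|^{1/2}y(s)\|_p\le C\|y_0\|_p$. Let $y_0\rightharpoonup0$ along a sequence. By Rellich's theorem, $y(s)\to0$ in $L^p_{\rm loc}$ for every $s>0$. Since $V(s-1)\in L^p$ and $p<\infty$, it follows that $\|V(s-1)\odot y(s)\|_{p/2}\to0$. By \eqref{oseen} with $l=p/2$ and dominated convergence, the integral tends to zero in $L^p$. As $L^p_\sigma$ is reflexive, this term is a compact operator.
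\end{proof}

Theorem~\ref{MET} of the Appendix now applies. On an invariant set of full measure it gives a splitting $L^p_\sigma=E^+_V\oplus E^-_V$, with $\dim E^+_V<\infty$, projections $\Pi_V^\pm$, and a rate $\gamma>0$. The next lemma is a stable manifold theorem of the kind proved in \cite{Ruelle,LianLu}. We include its short proof.

\begin{Lemma}\label{stable}
For almost every $V\in\Omega$ there are $r_1,C>0$ and a Lipschitz map $\Psi$ from the ball of radius $r_1$ in $E_V^-$ to $E_V^+$, with $\Psi(0)=0$, such that the following holds. If $b=V(-1)+\phi+\Psi(\phi)$, then all iterates $\Ren^nb$ are defined, and
\[
\|\Ren^nb-(Z^nV)(-1)\|_p\le Ce^{-\gamma n}\|\phi\|_p<r_0.
\]
\end{Lemma}

\begin{proof}
Let $\alpha=\gamma/4$. The measurable functions
\[
C_-(V)=1+\sup_{n\ge0}e^{\gamma n}\big\|L_V^n|_{E_V^-}\big\|,\qquad C_+(V)=1+\sup_{n\ge0}e^{-\alpha n}\big\|(L_V^n|_{E_V^+})^{-1}\big\|
\]
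are finite almost everywhere. Since $L_V$ is bounded, $C_-(V)\le CC_-(ZV)$ and $C_+(ZV)\le CC_+(V)$. So $\log C_\pm\circ Z-\log C_\pm$ is bounded on one side. By Birkhoff's theorem, $n^{-1}\log C_\pm(Z^nV)$ converges in $[-\infty,\infty]$ almost everywhere. By recurrence the limit is zero.

Fix such a $V$, and write $\Pi_m^\pm=\Pi^\pm_{Z^mV}$. Define
\[
\Gamma_{n,m}=
\begin{cases}
L^{n-m}_{Z^mV}\,\Pi_m^-,&m\le n,\\[1mm]
-\big(L^{m-n}_{Z^nV}|_{E^+_{Z^nV}}\big)^{-1}\Pi_m^+,&m>n.
\end{cases}
\]
The functions $C_\pm$ and the projections grow subexponentially along the orbit. Therefore
\[
\|\Gamma_{n,m}\|\le Ce^{2\alpha m-\gamma\max(n-m,0)},\qquad\text{and so}\qquad\sum_{m\ge1}\|\Gamma_{n,m}\|e^{-2\gamma m}\le Ce^{-\gamma n}.
\]
Write
\[
\Ren\big((Z^nV)(-1)+y\big)=(Z^{n+1}V)(-1)+L_{Z^nV}\,y+Q_n(y).
\]
Then $Q_n(0)=0$ and $\|Q_n(y)-Q_n(y')\|_p\le C(\|y\|_p+\|y'\|_p)\|y-y'\|_p$ on the ball of radius $r_0$. For small $\phi\in E_V^-$, the right side of
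\[
y_n=L_V^n\phi+\sum_{m\ge1}\Gamma_{n,m}Q_{m-1}(y_{m-1}),\qquad n\ge0,
\]
is therefore a contraction on a small ball for the norm $\sup_ne^{\gamma n}\|y_n\|_p$. Its fixed point is Lipschitz in $\phi$ and vanishes for $\phi=0$. It satisfies $y_{n+1}=L_{Z^nV}y_n+Q_n(y_n)$ and $\Pi_0^-y_0=\phi$. We set $\Psi(\phi)=\Pi_0^+y_0$.
\end{proof}

\subsection{Reaching the stable manifold}
Fix $V$ as in Lemma~\ref{stable}, in the invariant set on which the splitting is defined, and let $V'=Z^{-1}V$. For small $r>0$, let $B$ be the closed ball of radius $r$ in $E_V^+$. Put
\[
b_\zeta=V'(-1)+\big(L_{V'}|_{E_{V'}^+}\big)^{-1}\zeta,\qquad\zeta\in B.
\]
Then $\|\Ren b_\zeta-V(-1)-\zeta\|_p\le Cr^2$, with $C$ independent of $r$.

Since $\Cc$ is dense in $L^p_\sigma$, we can approximate $b_\zeta$ uniformly by an affine family in $\Cc$. Apply Proposition~\ref{family} to that family, with $f=0$, $T=3/4$ and tolerance $r^2$. For every large $N$ we obtain a continuous family $a_\zeta\in\Cc$ which satisfies \eqref{small}, with a constant independent of $N$, and
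\[
\Ren a_\zeta=V(-1)+\zeta+e(\zeta),\qquad\|e(\zeta)\|_p\le Cr^2.
\]
The last constant is independent of $r$ and $N$. Hence, if $r$ was fixed small enough, the continuous map
\[
\zeta\longmapsto\Psi\big(\Pi_V^-e(\zeta)\big)-\Pi_V^+e(\zeta)
\]
sends $B$ into itself. By Brouwer's theorem it has a fixed point $\zeta$. For $a=a_\zeta$ and $\phi=\Pi_V^-e(\zeta)$ this means that
\[
\Ren a=V(-1)+\phi+\Psi(\phi).
\]

By Lemma~\ref{stable}, $\Ren^{n+1}a$ stays within $r_0$ of $(Z^nV)(-1)$, and their distance tends to zero. By \eqref{iterate}, the unforced solution $u$ with data $a$ exists on $[0,1)$ and satisfies $(1-t)^\beta\|u(t)\|_p\le C$. By Lemma~\ref{Omega},
\[
\|u(1-4^{-n})\|_p=4^{\beta n}\|\Ren^na\|_p\ge\tfrac c2\,4^{\beta n}
\]
for large $n$. Since the energy of $u$ is bounded, $\|u(t)\|_\infty$ is unbounded as $t\to1-$. This proves (iii). \qed

\section{Proof of Theorem \ref{thm3}}
\subsection{Proof of (i)}
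Let $U$ be an unforced solution with data in $H^2$ which blows up at $T$. We need two classical facts.

First, the local fixed point argument in $\A$ also works with the weight $e^{\sqrt t|\xi|}$, as in \cite{FT}, because $e^{\sqrt t|\xi|-(t-s)|\xi|^2/2}\le Ce^{\sqrt s|\xi|}$. After a shift of time we may thus assume that $b=U(0)\in\A_\rho$ for some $\rho>0$. Then $U\in C([0,t_*];\A_\rho)$ for some $t_*>0$.

Second, by the argument of Foias, Guillop\'e and Temam \cite{FGT},
\begin{equation}\label{FGT}
\int_0^T\|U(t)\|_\infty\,dt<\infty.
\end{equation}
Indeed, $y=1+\|\nabla U\|_2^2$ is integrable on $(0,T)$ and satisfies $y'+\|\Delta U\|_2^2\le Cy^3$. Dividing by $y^2$ shows that $y^{-2}\|\Delta U\|_2^2$ is integrable. Agmon's inequality gives $\|U\|_\infty\le Cy^{3/4}(y^{-2}\|\Delta U\|_2^2)^{1/4}$, and \eqref{FGT} follows.

By Lemma~\ref{dense}, choose $A_1,A_2$ with $\|b+\Proj\dv\Sigma\|_{\Bes{q}}<\varepsilon/3$. By \eqref{wBesov}, fix $N$ so that $\|w\|_{\Bes{q}}<\varepsilon/3$. Apply Proposition~\ref{step}, and then approximate the data in $H^2$. For every large $\mu$ we obtain $a_\mu\in\Cc$ with
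\[
\|a_\mu\|_{\Bes{q}}<\varepsilon,\qquad\|a_\mu\|_\infty\le C\mu,\qquad\|u_\mu(1/\mu)-U(1/\mu)\|_2\le e^{-c\mu},
\]
where $C,c>0$ do not depend on $\mu$.

Suppose that (i) fails for some $K$. Then each $u_\mu$ is global, and $\|u_\mu(t)\|_\infty\le K_1\mu$ with $K_1=CK$. Let $t_\mu<T$ be the first time at which $\|U(t)\|_\infty=K_1\mu+1$. Then $t_\mu\to T$. On $(0,t_\mu)$ we have $\mu^{-1}\|U\|_\infty^2\le(K_1+1)\|U\|_\infty$. So \eqref{FGT} and dominated convergence give
\[
\int_0^{t_\mu}\|U(t)\|_\infty^2\,dt=o(\mu).
\]
The difference $d=u_\mu-U$ satisfies the energy estimate $\frac{d}{dt}\|d\|_2^2\le\frac12\|U\|_\infty^2\|d\|_2^2$. Hence $\|d(t_\mu)\|_2\le e^{-c\mu/2}$ for large $\mu$.

Both solutions are bounded by $C\mu$ on $[0,t_\mu]$, so parabolic smoothing gives $\|\nabla d(t_\mu)\|_\infty\le C\mu^2$. Therefore
\[
1\le\|d(t_\mu)\|_\infty\le C\|d(t_\mu)\|_2^{2/5}\|\nabla d(t_\mu)\|_\infty^{3/5}\longrightarrow0,
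\]
a contradiction.

\subsection{Proof of (ii)}
By (i) and scaling, for every $n$ and every $\delta_n>0$ there is $a_n\in\Cc$ with $\|a_n\|_\infty+\|a_n\|_{\Bes{q}}<\delta_n$ whose solution satisfies $\|u_n(t_n)\|_\infty>n$ at some time $t_n$.

We construct $s_n\in\Cc$ inductively, starting from $s_0=0$. If the solution with data $s_{n-1}$ blows up, we take $a=s_{n-1}$ and stop. Otherwise put
\[
s_n=s_{n-1}+a_n(\cdot-x_n).
\]
The solutions with data $s_{n-1}$ and $a_n$ vanish at spatial infinity, uniformly on $[0,t_n]$. So, as $|x_n|\to\infty$, the sum of the first and the translate of the second satisfies \eqref{mild} up to an error which tends to zero in $L^\infty$. By Lemma~\ref{local}(b), for large $|x_n|$ the solution with data $s_n$ exists on $[0,t_n]$ and exceeds $n$ in modulus at time $t_n$.

This property holds on a neighborhood of $s_n$ in $L^\infty$. Choose the $\delta_n$ successively so small that $\sum\delta_n<\varepsilon$ and that $a=\lim s_n$ belongs to all these neighborhoods. This $a$ has the required properties. \qed

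\section{Appendix}
The following theorem is used only in the proof of Theorem~\ref{thm1}.

\begin{Theorem}[OpenAI \cite{OpenAI}; Lei and Ren {\cite[Corollary 1.3]{LeiRen}}]\label{forced}
There are $g\in C_c^\infty(\R^3\times(0,\infty))$ and $v,P_v\in C^\infty(\R^3\times[0,1))$, supported in a fixed compact subset of $\R^3$, which solve the Navier--Stokes equations with force $g$ and satisfy $\|v(t)\|_\infty\to\infty$ as $t\to1-$.
\end{Theorem}

The next statement is a special case of the multiplicative ergodic theorem for quasi-compact cocycles. See Lian and Lu \cite{LianLu} for injective operators, and Gonz\'alez-Tokman and Quas \cite{GTQ} for the general case. The space $E^+$ is the sum of the Oseledets spaces with nonnegative exponents, and it may be trivial.

\begin{Theorem}\label{MET}
Let $Z$ be a homeomorphism of a compact metric space $\Omega$ with an ergodic invariant probability measure, and let $X$ be a separable Banach space. Let $\omega\mapsto L_\omega$ be a uniformly bounded, strongly measurable family of operators on $X$. Suppose that, for some $\vartheta<1$, each $L_\omega$ is the sum of a compact operator and an operator of norm at most $\vartheta$. Write $L_\omega^n=L_{Z^{n-1}\omega}\cdots L_\omega$.

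Then there are $\gamma>0$ and, on an invariant set of full measure, a measurable splitting $X=E^+_\omega\oplus E^-_\omega$ into closed subspaces, with $\dim E^+_\omega<\infty$ and projections $\Pi^\pm_\omega$, such that:
\begin{enumerate}
\item[(a)] $L_\omega$ maps $E^+_\omega$ bijectively onto $E^+_{Z\omega}$, and maps $E^-_\omega$ into $E^-_{Z\omega}$;
\item[(b)] $\displaystyle\limsup_{n\to\infty}\tfrac1n\log\|L_\omega^n|_{E_\omega^-}\|<-\gamma$ and $\displaystyle\limsup_{n\to\infty}\tfrac1n\log\|(L_\omega^n|_{E_\omega^+})^{-1}\|\le0$;
\item[(c)] $\displaystyle\lim_{n\to\infty}\tfrac1n\log\big(1+\|\Pi^\pm_{Z^n\omega}\|\big)=0$.
\end{enumerate}
\end{Theorem}

\end{document}
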